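\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\CB}{\mathcal C^{\mathcal B}}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of Raynaud's ultraroot theorem]
{A short proof of Raynaud's theorem on ultraroots of Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an order continuous Banach lattice all of whose linear isometries
into its own ultrapowers preserve disjointness. Raynaud proved that a Banach
space $X$ is isometric to a sublattice of $L$ as soon as an ultrapower of $X$,
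or more generally an adapted ultraproduct of a paving of $X$, is isometric
to~$L$. We give a short proof, the same for real and complex scalars. The space
$X$ is realized as the set where two operators agree, and after a preliminary
choice of signs both operators are lattice homomorphisms on a band containing
this set. The transfer of axiomatizability from classes of Banach lattices to
classes of Banach spaces follows by the same means.
\end{abstract}

\maketitle

A class of Banach spaces, or of Banach lattices, is called axiomatizable when it
is stable under isometric isomorphisms, ultraproducts and ultraroots, all taken
in the relevant category. If $\C$ is an axiomatizable class of Banach lattices,
the class $\CB$ of Banach spaces linearly isometric to members of $\C$ inherits
the first two properties. For the third one, a lattice structure has to be found
on a Banach space $X$ when one is given only on an ultrapower of~$X$. Raynaud
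\cite{R} did this for order continuous lattices with the property he named DPIU:
all linear isometries of the lattice into its ultrapowers preserve disjointness.
His main result is \cite[Theorem 3.3]{R}, and its principal consequence is the
axiomatizability of $\CB$ \cite[Theorem 3.7]{R}. This note gives a simpler proof
of both, with no additional hypothesis.

The proof in \cite{R}, which is the only earlier one we know of, is organized
around a nonlinear function of two variables introduced by Lacey \cite{L} for
$L_p$-spaces; in the real case it is $b(x,y)=|x|\wedge y_+-|x|\wedge y_-$. One
shows first that bounded disjointness preserving operators commute with $b$.
This rests on their automatic order boundedness and on their polar decomposition
\cite{M76,M81,BB}. One shows next that a closed subspace stable under $b$ is
carried onto a sublattice by a change of signs. Each of the two steps is done
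once for real and once for complex scalars, and the complex case requires a
further characterization of sublattices, obtained by differentiating the modulus.

None of these ingredients is used below. We change the signs \emph{at the
outset}, so that the copy $E$ of $X$ in $L$ contains a maximal disjoint system
made of positive vectors, and only then do we invoke DPIU. Now $E$ is the set
where a certain isometry $S:L\to L_\U$ agrees with the diagonal embedding $D$.
Since $S$ preserves disjointness and keeps the positive vectors of $E$ positive,
it is a lattice homomorphism on the band which they generate. This band is easily
seen to contain $E$, and the set where two lattice homomorphisms agree is a
sublattice.

Several ideas are borrowed. The isometry $S$, its comparison with $D$, and the
construction of a projection by weak* limits come from \cite{R}. Correcting signs
along a maximal disjoint system is a device from the theory of contractive
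projections in $L_p$ (see \cite{BL}), and it also concludes the proof of
\cite[Proposition 2.3]{R}. Our two lemmas in Section \ref{sec:signs} are
elementary cases of known facts; the second one is proved by a step function
argument in the manner of Lamperti \cite{La}. Our contribution is Proposition
\ref{prop:coincidence}, together with the order of the steps which makes it
applicable.

Section \ref{sec:prelim} lists the textbook facts that we need; none of them
concerns disjointness preserving isometries. Section \ref{sec:signs} contains the
lattice argument. The main theorem and the transfer of axiomatizability are
proved in Section \ref{sec:main}. In Section \ref{sec:script} we check that
Raynaud's theorem on script classes \cite[Theorem 4.4]{R} is recovered as well.
Scalars are real or complex throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Banach lattices}

Complex Banach lattices, their sublattices and their lattice homomorphisms are
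the complexifications of the real ones. We write $x\perp y$ if
$|x|\wedge|y|=0$, and $A^\perp$ for the closed subspace of vectors disjoint from
all elements of $A$. An operator $S$ \emph{preserves disjointness} if $x\perp y$
implies $Sx\perp Sy$. An operator is a lattice homomorphism if and only if it is
positive and preserves disjointness, as one sees by writing a real vector as
$x_+-x_-$. A \emph{sign change} of a Banach lattice $L$ is a linear bijection
$W:L\to L$ with $|Wx|=|x|$ for all $x$. It is an isometry, and it preserves
disjointness.

Let $\I_0(a)=\{x:\ |x|\le n|a|\text{ for some }n\}$, and let $\I(A)$ be the closed
ideal generated by a set $A$. We use Kakutani's representation theorem in the
following form (\cite[\S2.1]{MN}, \cite[\S3.2]{AA}).

\begin{fact}\label{fact:K}
If $a\neq0$, there is a vector lattice isomorphism of $\I_0(a)$ onto a space
$C(K)$, $K$ compact, which sends $|a|$ to the constant function $1$.
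\end{fact}

Finitely many vectors may thus be handled as functions. In particular, if
$x_1,\dots,x_n$ are pairwise disjoint, then
\begin{equation}\label{eq:disjoint}
\Big|\sum_k x_k\Big|=\sum_k|x_k|,\qquad\text{and}\qquad
\sum_kx_k\ge0\ \Longrightarrow\ x_1,\dots,x_n\ge0 .
\end{equation}

\subsection{Order continuity}

Order continuity passes to closed sublattices, and so does the property of being
a KB-space, that is, of containing no isomorphic copy of $c_0$.

\begin{fact}\label{fact:oc}
Let $L$ be an order continuous Banach lattice.

i) $L=B\oplus B^\perp$ for each closed ideal $B$ of $L$.

ii) If $0\le x\le e$, then $x$ is a norm limit of vectors $\sum_{k=1}^nt_ku_k$,
where $t_k\ge0$ and $u_1,\dots,u_n$ are pairwise disjoint with sum $e$.

iii) If $L$ is a KB-space, there is a contractive projection from $L^{**}$
onto~$L$.
\end{fact}

For i) see \cite[\S2.4]{MN}; ii) is Freudenthal's spectral theorem
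\cite[\S1.2]{MN}; in iii) the projection is a band projection
\cite[Theorem 1.c.4]{LT}. The complex versions follow by complexification.

A \emph{disjoint system} is a set of pairwise disjoint nonzero vectors. By Zorn's
lemma, a disjoint system in a subspace $E$ extends to one, say $A$, which is
maximal in $E$, and then $E\cap A^\perp=\{0\}$. If $A$ is maximal in an order
continuous lattice $L$, then $\I(A)=L$ by Fact \ref{fact:oc} i).

\subsection{Ultraproducts and pavings}

The class of a bounded family $(x_i)$ in an ultraproduct $\prod_\U X_i$ is denoted
by $[x_i]$; its norm is $\lim_\U\|x_i\|$, and lattice operations, when present,
act coordinatewise (see \cite{H}). For a Banach lattice $L$, the diagonal map
$D:L\to L_\U$, which sends $y$ to the class of the constant family, is an
isometric lattice homomorphism. If $E$ is a closed sublattice of $L$, then $E_\U$
is a closed sublattice of $L_\U$. A Banach space (resp.\ lattice) is an
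\emph{ultraroot} of $Y$ if one of its ultrapowers is linearly (resp.\ lattice)
isometric to~$Y$.

\begin{definition}
A family $(X_i)_{i\in I}$ of linear subspaces of a Banach space $X$ is a
{\rm paving} of $X$ with {\rm adapted ultrafilter} $\U$ if
$\lim_\U\dist(x,X_i)=0$ for all $x\in X$.
\end{definition}

We may take the $X_i$ closed, since $\prod_\U X_i$ is dense in
$\prod_\U\overline{X_i}$ and will be complete by hypothesis. For $x\in X$ pick
$x_i\in X_i$ with $\|x-x_i\|\le2\dist(x,X_i)$, and put $\Delta x=[x_i]$. Then
$\Delta:X\to\prod_\U X_i$ is a linear isometry, characterized by
\begin{equation}\label{eq:Delta}
[x_i]=\Delta x\iff \lim_\U\|x_i-x\|=0 .
\end{equation}

\section{Sign changes and coincidence sets}\label{sec:signs}

In this section $L$ is an order continuous Banach lattice and $M$ is an arbitrary
Banach lattice.

\begin{lemma}\label{lem:sign}
For each disjoint system $A$ in $L$ there is a sign change $W$ of $L$ such that
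$Wa=|a|$ for all $a\in A$.
\end{lemma}

\begin{proof}
We may enlarge $A$ so that it is maximal in $L$. In the representation of
$\I_0(a)$ as $C(K)$, the vector $a$ is a unimodular function. Division by this
function is a linear bijection of $\I_0(a)$ which preserves moduli and sends $a$
to $|a|$. The ideals $\I_0(a)$, $a\in A$, are pairwise disjoint, so by
\eqref{eq:disjoint} the direct sum of these maps is a modulus preserving
bijection of their algebraic sum. This sum is dense in $L$, and $W$ is the
extension by continuity.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $S:L\to M$ be a bounded disjointness preserving operator, and let
$A\subset L_+$ be such that $Sa\ge0$ for all $a\in A$. Then the restriction of $S$
to $\I(A)$ is a lattice homomorphism.
\end{lemma}

\begin{proof}
Only positivity has to be shown. Let $e$ be a finite sum of elements of $A$,
repetitions allowed. If $u_1,\dots,u_n$ are pairwise disjoint with sum $e$, then
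the $Su_k$ are pairwise disjoint with sum $Se\ge0$, so they are positive by
\eqref{eq:disjoint}. By Fact \ref{fact:oc} ii), $S$ is positive on the order
interval $[0,e]$. The union of these intervals is dense in the positive cone of
$\I(A)$.
\end{proof}

\begin{proposition}\label{prop:coincidence}
Let $S:L\to M$ be a bounded disjointness preserving operator and $D:L\to M$ a
lattice homomorphism. Put
\[E=\{y\in L:\ Sy=Dy\},\qquad E_+=E\cap L_+ .\]
If $E\cap(E_+)^\perp=\{0\}$, then $E$ is a closed sublattice of $L$.
\end{proposition}

\begin{proof}
Let $B=\I(E_+)$; it is the closed linear span of the intervals $[0,e]$,
$e\in E_+$. We have $Se=De\ge0$ for $e\in E_+$, so by Lemma \ref{lem:positive}
both $S$ and $D$ are lattice homomorphisms on $B$. Hence $E\cap B$ is a closed
sublattice, and it is enough to prove that $E\subset B$.

Write a given $y\in E$ as $u+v$ with $u\in B$ and $v\in B^\perp$, and consider
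\[w=Sv-Dv=Du-Su .\]
Let $e\in E_+$. Since $v\perp e$, both $Sv$ and $Dv$ are disjoint from $Se=De$,
and so is $w$. Both operators map $[0,e]$ into $[0,De]$, hence into
$\{w\}^\perp$. They therefore map $B$ into $\{w\}^\perp$. In particular
$w=Du-Su$ is disjoint from itself, so $w=0$. This means that $v\in E$. As
$v\in(E_+)^\perp$, we get $v=0$ and $y\in B$.
\end{proof}

\begin{remark}
The condition on $E_+$ cannot be dropped. If $L=M=\ell_p^2$, $D$ is the identity
and $S(s,t)=(-t,-s)$, then $E$ is the line spanned by $(1,-1)$.
\end{remark}

\section{The ultraroot theorem}\label{sec:main}

\subsection{Main result}

\begin{definition}[\cite{R}]
A Banach lattice $L$ has property DPIU if, for all ultrafilters $\U$, all linear
isometric embeddings $L\to L_\U$ preserve disjointness.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.3]{R}}]\label{thm:main}
Let $(X_i)$ be a paving of a Banach space $X$ with adapted ultrafilter $\U$.
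Suppose that $\prod_\U X_i$ is linearly isometric to an order continuous Banach
lattice $L$ with property DPIU. Then $X$ is linearly isometric to a closed
sublattice $E$ of $L$, which is the range of a contractive projection on $L$ if
$L$ is a KB-space.
\end{theorem}

\begin{proof}
a) \emph{Choice of signs.} Let $T_0:\prod_\U X_i\to L$ be a surjective linear
isometry, let $A$ be a maximal disjoint system in $E_0=T_0\Delta(X)$, and let $W$
be the sign change given by Lemma \ref{lem:sign}. Put
\[T=WT_0,\qquad V=T\Delta,\qquad E=V(X)=W(E_0).\]
Then $E$ is a closed subspace of $L$ isometric to $X$, and $E_+=E\cap L_+$
contains $|a|$ for all $a\in A$. If $y\in E_0$ and $Wy$ is disjoint from $E_+$,
then $y\in A^\perp$ because $|Wy|=|y|$, and so $y=0$. Thus
$E\cap(E_+)^\perp=\{0\}$.

\smallskip
b) \emph{$E$ is a sublattice.} The formula
\[S\big(T[x_i]\big)=[Vx_i]\]
defines a linear isometry $S:L\to L_\U$, with values in $E_\U$. By DPIU it
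preserves disjointness. Let $D:L\to L_\U$ be the diagonal map. For $y=T[x_i]$,
the equality $Sy=Dy$ says that $Vx_i\to y$ in norm along $\U$. If it holds, then
$y\in E$, since $E$ is closed. Conversely, if $y=Vx$ with $x\in X$, then
$[x_i]=\Delta x$, so $x_i\to x$ by \eqref{eq:Delta} and $Vx_i\to y$. Hence
\[E=\{y\in L:\ Sy=Dy\},\]
and $E$ is a sublattice by Proposition \ref{prop:coincidence}.

\smallskip
c) \emph{The projection.} If $L$ is a KB-space, so is $E$, and there is a
contractive projection $\pi:E^{**}\to E$. Let $Q:E_\U\to E^{**}$ be the
contraction which sends $[y_i]$ to the weak* limit of $(y_i)$ along $\U$. Then
$\pi QS:L\to E$ is a contraction, and $\pi QSy=\pi QDy=y$ for $y\in E$.
\end{proof}

\subsection{Application to axiomatizability}

A second use of the two lemmas turns $S$ into a lattice homomorphism on the whole
of $L$.

\begin{lemma}\label{lem:R}
In the situation of Theorem \ref{thm:main}, suppose that $L_\U$ is order
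continuous. Then there is an isometric lattice homomorphism $R:L\to E_\U$ which
agrees with $D$ on $E$, and which is surjective if $X_i=X$ for all $i$.
\end{lemma}

\begin{proof}
Let $A'$ be a maximal disjoint system in $L$; passing to moduli, we take it in
$L_+$. Then $S(A')$ is a disjoint system in the order continuous lattice $E_\U$,
and Lemma \ref{lem:sign} gives a sign change $W'$ of $E_\U$ which makes it
positive. By Lemma \ref{lem:positive}, the isometry $R=W'S$ is a lattice
homomorphism on $\I(A')=L$. For $y\in E_+$ we have $Ry=|Ry|=|Sy|=Dy$, and $E_+$
spans $E$. If $X_i=X$ for all $i$, then $S$ maps $L$ onto $E_\U$ by its
definition, and so does $R$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{R}}]
If an axiomatizable class $\C$ of Banach lattices consists of order continuous
lattices with property DPIU, then $\CB$ is an axiomatizable class of Banach
spaces.
\end{theorem}

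\begin{proof}
Stability under isometries and ultraproducts is immediate. Let $X_\U$ be linearly
isometric to some $L\in\C$. Theorem \ref{thm:main}, with $X_i=X$, gives a
sublattice $E$ of $L$ linearly isometric to $X$. The lattice $L_\U$ belongs to
$\C$, so it is order continuous, and $E_\U$ is lattice isometric to $L$ by Lemma
\ref{lem:R}. Since $\C$ is stable under ultraroots, $E\in\C$ and $X\in\CB$.
\end{proof}

\section{Script classes}\label{sec:script}

Let $\C$ be a class of Banach spaces (resp.\ lattices). A
\emph{$\lambda$-embedding} is a linear map (resp.\ lattice homomorphism) $J$ with
$\lambda^{-1}\|g\|\le\|Jg\|\le\lambda\|g\|$ for all $g$. A Banach space (resp.\
lattice) $X$ belongs to the script class $\mathcal S(\C)$ if, for each finite set
$F\subset X$ and each $\eps>0$, some finite dimensional member of $\C$ has a
$(1+\eps)$-embedding into $X$ whose range is within distance $\eps$ of every
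point of $F$. Once Lemma \ref{lem:R} is available, the next statement follows by
the lifting argument of \cite{R}, which we include for completeness.

\begin{theorem}[{\cite[Theorem 4.4]{R}}]
Suppose that a class $\C$ of Banach lattices is stable under ultraproducts, and
that its members are order continuous and have property DPIU. Then
$\mathcal S(\C)=\C$ implies $\mathcal S(\CB)=\CB$.
\end{theorem}

\begin{proof}
The inclusion $\CB\subset\mathcal S(\CB)$ follows from $\C\subset\mathcal S(\C)$.
Let $X\in\mathcal S(\CB)$. For each pair $i=(F,\eps)$ with $\eps\le1$ choose
$G_i\in\C$ and a linear embedding of $G_i$ as in the definition, and call $X_i$
its range. Direct the pairs by increasing $F$ and decreasing $\eps$, and let $\U$
be an ultrafilter containing all the tails. Then $(X_i)$ is a paving with adapted
ultrafilter $\U$, and $\prod_\U X_i$ is linearly isometric to
$L=\prod_\U G_i\in\C$. Since $L_\U\in\C$ too, Theorem \ref{thm:main} and Lemma
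\ref{lem:R} provide $E$ and $R$. It suffices to show that $E\in\mathcal S(\C)$.

Fix a finite set $F\subset E$ and $\eps>0$. As $L\in\mathcal S(\C)$, there are a
finite dimensional $G\in\C$, a lattice $(1+\eps)$-embedding $J:G\to L$ and
vectors $h_y\in G$ with $\|y-Jh_y\|\le\eps$ for $y\in F$. Let $g_1,\dots,g_n$ be a
basis of $G$ made of disjoint positive vectors, and write $RJg_k=[z_{k,i}]$ with
$z_{k,i}\in E_+$. For each $i$ the vectors
\[J_ig_k=\Big(z_{k,i}-\sum_{l\ne k}z_{l,i}\Big)_+,\qquad k=1,\dots,n,\]
are positive and pairwise disjoint, so they define a lattice homomorphism
$J_i:G\to E$. The $J_i$ are uniformly bounded, and $[J_ig]=RJg$ for all $g\in G$
because the $RJg_k$ are pairwise disjoint. Therefore $\|J_ig\|\to\|Jg\|$ along
$\U$, uniformly on the compact unit sphere of $G$. Moreover, for $y\in F$,
\[\lim_\U\|y-J_ih_y\|=\|Dy-RJh_y\|=\|R(y-Jh_y)\|\le\eps .\]
Hence some $J_i$ is a lattice $(1+2\eps)$-embedding whose range is within
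distance $2\eps$ of every point of~$F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} Y. A. Abramovich and C. D. Aliprantis, {\it An Invitation to Operator
Theory}. Graduate Studies in Mathematics {\bf 50}, Amer. Math. Soc. (2002).

\bibitem{BL} S. J. Bernau and H. E. Lacey, {\it The range of a contractive
projection on an $L_p$-space}. Pacific J. Math. {\bf 53} (1974), 21--41.

\bibitem{BB} K. Boulabiar and G. Buskes, {\it Polar decomposition of order bounded
disjointness preserving operators}. Proc. Amer. Math. Soc. {\bf 132} (2004),
799--806.

\bibitem{H} S. Heinrich, {\it Ultraproducts in Banach space theory}. J. Reine
Angew. Math. {\bf 313} (1980), 72--104.

\bibitem{L} H. E. Lacey, {\it Local unconditional structure in Banach spaces}.
Banach Spaces of Analytic Functions, Lecture Notes in Math. {\bf 604} (1977),
44--56.

\bibitem{La} J. Lamperti, {\it On the isometries of certain function-spaces}.
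Pacific J. Math. {\bf 8} (1958), 459--466.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II:
Function Spaces}. Springer (1979).

\bibitem{M76} M. Meyer, {\it Le stabilisateur d'un espace vectoriel r\'eticul\'e}.
C. R. Acad. Sci. Paris S\'er. A {\bf 283} (1976), 249--250.

\bibitem{M81} M. Meyer, {\it Les homomorphismes d'espaces vectoriels
r\'eticul\'es complexes}. C. R. Acad. Sci. Paris S\'er. I Math. {\bf 292} (1981),
793--796.

\bibitem{MN} P. Meyer-Nieberg, {\it Banach Lattices}. Springer (1991).

\bibitem{R} Y. Raynaud, {\it New axiomatizable classes of Banach spaces via
disjointness-preserving isometries}. arXiv:1603.07510 (2016).

\end{thebibliography}
\end{document}
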